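\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Tur\'an numbers for long 3-uniform linear paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackowska, Polcyn, and Ruci\'nski determined the Tur\'an number $ex_3(n;P^3_3)$ of the 3-uniform linear path of length 3 for all $n$. For longer paths the exact value has been known only when $n$ is sufficiently large in terms of the length. We determine $ex_3(n;P^3_\ell)$, and all extremal hypergraphs, for every $n$, provided that $\ell$ exceeds an absolute constant. This leaves only finitely many pairs $(n,\ell)$ open. We also show that, in every uniformity $k\ge3$, the known formula for large $n$ holds as soon as $n$ is linear in $\ell$. Keevash, Lifshitz, Long, and Minzer had proved this for large $k$.
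\end{abstract}

\section{Introduction}\label{intro}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called edges, of a finite vertex set $V(H)$, and $|H|$ is the number of its edges. It is \emph{$F$-free} if it contains no copy of $F$. The \emph{Tur\'an number} $ex_k(n;F)$ is the largest size of an $F$-free $k$-graph on $n$ vertices, and the $F$-free $k$-graphs of that size are called \emph{extremal}. We write $K^k_n$ for the complete $k$-graph and $F\cup H$ for a vertex-disjoint union.

The \emph{linear path} $P^k_\ell$ of length $\ell$ has edges $e_1,\dots,e_\ell$, where consecutive edges share exactly one vertex and all other pairs of edges are disjoint. It has $(k-1)\ell+1$ vertices. All paths in this paper are linear. We always write
$$\ell=2t+1+\chi,\qquad\text{where}\quad t=\left\lfloor\tfrac{\ell-1}2\right\rfloor\quad\text{and}\quad\chi\in\{0,1\}.$$
Let $S^k_{n,\ell}$ be the $n$-vertex $k$-graph consisting of all $k$-sets that meet a fixed set $A$ of $t$ vertices and, if $\ell$ is even, also of all $k$-sets that contain a fixed pair disjoint from $A$. Its size is
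$$s_k(n,\ell)=\binom nk-\binom{n-t}k+\chi\binom{n-t-2}{k-2}.$$
A path in $S^k_{n,\ell}$ has at most $2t$ edges meeting $A$ and at most $\chi$ other edges, so $S^k_{n,\ell}$ is $P^k_\ell$-free.

For graphs, the Tur\'an numbers of paths are known for all $n$ and $\ell$, by the work of Erd\H os and Gallai \cite{eg} and of Faudree and Schelp \cite{fs}. For hypergraphs, F\"uredi, Jiang, and Seiver \cite{fjs} (for $k\ge4$), Kostochka, Mubayi, and Verstra\"ete \cite{kmv} (for $\ell\ge4$), and Jackowska, Polcyn, and Ruci\'nski \cite{jpr} (for $k=\ell=3$) together proved the following.

\begin{theorem}[\cite{fjs,kmv,jpr}]\label{known}
For fixed $k,\ell\ge3$ and sufficiently large $n$, we have $ex_k(n;P^k_\ell)=s_k(n,\ell)$, and $S^k_{n,\ell}$ is the only extremal $k$-graph.
\end{theorem}

The result of \cite{jpr} in fact covers all $n$: the extremal 3-graph for $P^3_3$ is $K^3_n$ for $n\le6$, $K^3_6\cup K^3_1$ for $n=7$, and $S^3_{n,3}$ for $n\ge8$. Its later refinements, such as \cite{pr}, again concern $\ell=3$. In another direction, Keller and Lifshitz \cite{kl} showed that for fixed odd $\ell$ it is enough to take $n$ linear in $k$. Keevash, Lifshitz, Long, and Minzer \cite{kllm} then found an absolute constant $C_0$ such that, for $\ell\ge3$,
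\begin{equation}\label{KLLM}
ex_k(n;P^k_\ell)=s_k(n,\ell)\qquad\text{whenever}\qquad C_0\le k\le \frac n{C_0\ell}.
\end{equation}
This confirmed a conjecture from \cite{fjs} for large uniformities, but it does not apply to 3-graphs.

Our main theorem extends the result of \cite{jpr}, with no restriction on $n$, to all sufficiently long paths.

\begin{theorem}\label{main}
There is an $\ell_0$ such that for all $\ell\ge\ell_0$ and all $n$,
\begin{equation}\label{formula}
ex_3(n;P^3_\ell)=\begin{cases}
\binom n3&\text{for } n\le2\ell,\\[2pt]
\max\left\{\binom{2\ell}3+\binom{n-2\ell}3,\ s_3(n,\ell)\right\}&\text{for } 2\ell<n\le3\ell,\\[2pt]
s_3(n,\ell)&\text{for } n>3\ell.
\end{cases}
\end{equation}
For $n>2\ell$, every extremal 3-graph is isomorphic to $K^3_{2\ell}\cup K^3_{n-2\ell}$ or to $S^3_{n,\ell}$.
\end{theorem}

The two cliques give way to $S^3_{n,\ell}$ at $n=(x_0+o(1))\ell$, where $x_0=2.583\ldots$ is a root of $8x^3-60x^2+102x-1$. For $\ell=3$, formula (\ref{formula}) is the one found in \cite{jpr}. Theorems \ref{known} and \ref{main} together give the following.

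\begin{cor}
Formula (\ref{formula}) holds for all but finitely many pairs $(n,\ell)$ with $\ell\ge3$.
\end{cor}

The part of the proof that handles large $n/\ell$ works in every uniformity and yields our second result.

\begin{theorem}\label{second}
For every $k\ge3$ there is a $C_k$ such that for all $\ell\ge3$ and $n\ge C_k\ell$ we have $ex_k(n;P^k_\ell)=s_k(n,\ell)$, and $S^k_{n,\ell}$ is the only extremal $k$-graph.
\end{theorem}

Applying Theorem \ref{second} to the finitely many $k<C_0$, we remove the lower bound on $k$ from (\ref{KLLM}).

\begin{cor}
There is an absolute constant $C$ such that $ex_k(n;P^k_\ell)=s_k(n,\ell)$ for all $k,\ell\ge3$ and $n\ge Ck\ell$.
\end{cor}

\begin{remark}[{\bf Related methods}]
The core of the proof of Theorem \ref{main} is an inequality for fractional tilings, Lemma \ref{frac}. Such tilings were introduced by Bu\ss, H\`an, and Schacht \cite{bhs}. Without its last term, the inequality is the fractional counterpart of a theorem of Han, Sun, and Wang \cite{hsw} on disjoint copies of two triples sharing a pair. We need that term for stability, and we give a short independent proof. It borrows from work on the Erd\H os Matching Conjecture: linear programming duality is used as in \cite{afhrrs}, and edges are counted over triples of tiles as they are over triples of matching edges in \cite{f}. Chi, Sun, and Wang \cite{csw}, in their recent proof of that conjecture for large matchings, also split off the mass at weight zero, compare two constructions where they tie, and finish with a separate exact argument near each. The deletion procedures below follow \cite{kmv}.
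\end{remark}

\section{Preliminaries}\label{pre}

We will argue about a sequence of counterexamples. Thus $k\ge3$ is fixed, and $H$ is a member of a sequence of $P^k_\ell$-free $k$-graphs in which $\ell\to\infty$. We put $V=V(H)$ and $n=|V|>2\ell$. Asymptotic notation refers to this sequence, error terms are uniform over the vertices and sets considered, and assertions are made for all sufficiently late members. A \emph{non-edge} is a $k$-subset of $V$ that is not in $H$.

An \emph{end} of a path is a vertex of degree one in its first or last edge. A path \emph{joins} two distinct ends if one of them lies in the first edge and the other in the last.

We use four known results.
\begin{itemize}
\item (Erd\H os and Gallai \cite{eg}.) A graph on $N$ vertices with no path of length $\ell$ has at most $(\ell-1)N/2$ edges.
\item (Erd\H os, Ko, and Rado \cite{ekr}.) If $N$ is large in terms of $k$, and every two edges of an $N$-vertex $k$-graph share at least two vertices, then it has at most $\binom{N-2}{k-2}$ edges. Equality holds only for the family of all $k$-sets containing a fixed pair.
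\item (Bu\ss, H\`an, and Schacht \cite{bhs}.) For every $\gamma>0$ and all large even $N$, a 3-graph on $N$ vertices with minimum vertex degree at least $(\frac7{16}+\gamma)\binom N2$ has a spanning linear cycle.
\item (The weak regularity lemma \cite{chung}.) In a 3-graph, the \emph{density} of disjoint sets $X_1,X_2,X_3$ is the proportion of edges in $X_1\times X_2\times X_3$. Such a triple of sets is \emph{$\varepsilon$-regular} if its density changes by at most $\varepsilon$ whenever each $X_i$ is replaced by a subset of size at least $\varepsilon|X_i|$. For every $\varepsilon>0$ there is an $r_0(\varepsilon)$ such that every large $n$-vertex 3-graph has a vertex partition $V_0,V_1,\dots,V_r$ with $1/\varepsilon\le r\le r_0(\varepsilon)$, $|V_0|\le\varepsilon n$, and $|V_1|=\dots=|V_r|$, in which all but at most $\varepsilon r^3$ triples of the \emph{clusters} $V_1,\dots,V_r$ are $\varepsilon$-regular.
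\end{itemize}

The following rough bound is essentially contained in \cite{kmv}.

\begin{fact}\label{crude}
For $j\ge2$ and $p\ge1$, we have $ex_j(N;P^j_p)\le jpN^{j-1}$.
\end{fact}
\begin{proof}
As long as some $(j-1)$-set lies in at least one and at most $jp$ edges, delete these edges. At most $jpN^{j-1}$ edges are deleted. Suppose that some edges remain, and consider a path of length less than $p$ formed by them, with an end $v$ in its last edge $e$. Replacing the vertices of $e\setminus\{v\}$ one at a time by new vertices, we arrive at a remaining edge that meets the path in $v$ only. Hence the remaining edges contain $P^j_p$.
\end{proof}

Call a pair $\{x,y\}\subseteq V$ \emph{light} if some set of at most $(k-1)\ell$ vertices of $V\setminus\{x,y\}$ meets all edges containing $\{x,y\}$. Call it \emph{heavy} otherwise. Let $G$ be the graph of heavy pairs, and let $d(v)$ be the degree of $v$ in $G$. The next fact is immediate from the definition.

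\begin{fact}\label{light}
A light pair lies in at most $k\ell n^{k-3}$ edges. If $n\ge\frac54(k-1)\ell$, it lies in at least $\binom{n-2-(k-1)\ell}{k-2}=\Omega(n^{k-2})$ non-edges.
\end{fact}

A \emph{mixed path} is a sequence of edges of $H$ and heavy pairs in which consecutive members share exactly one vertex and all other pairs of members are disjoint.

\begin{fact}\label{mixed}
There is no mixed path with $\ell$ members. In particular, $|G[X]|\le\ell|X|/2$ for every $X\subseteq V$.
\end{fact}
\begin{proof}
Otherwise we could enlarge the heavy pairs to edges one at a time, using new vertices only, since at most $(k-1)\ell$ vertices ever have to be avoided. This would produce $P^k_\ell$. The second statement follows from the Erd\H os--Gallai theorem.
\end{proof}

Two properties express that $H$ resembles one of our constructions.
\begin{itemize}
\item[(S)] We have $n\ge\frac54(k-1)\ell$, and there is a set $A$ of at least $(1-o(1))t$ vertices with $d(v)=(1-o(1))n$ for all $v\in A$.
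\item[(K)] We have $k=3$ and $n\le2.6\ell$, and some set of $(2+o(1))\ell$ vertices contains only $o(\ell^3)$ non-edges.
\end{itemize}

\section{The lemmas}

We first show that an extremal $H$ satisfies (S) or (K). We then show that each of these properties gives an exact bound.

\subsection{Fractional tilings}

Let $R$ be a 3-graph. A \emph{tile} is a four-element multiset obtained from an edge of $R$ by doubling one of its vertices. A \emph{fractional tiling} assigns numbers $\varphi_T\ge0$ to the tiles so that the \emph{load} of each vertex $v$ is at most 1. Here the load is the sum of $\varphi_T$ over the tiles containing $v$, counted with multiplicity. Let $\nu(R)$ be the maximum of $\sum_T\varphi_T$, and let $\beta(R)$ be the smallest size of a vertex set meeting all edges. Clearly, $\nu(R)\le\beta(R)$ and $4\nu(R)\le|V(R)|$. Set
$$\lambda=\tfrac12\left(\sqrt{85}-7\right),\qquad\text{so that}\qquad 21\lambda+3\lambda^2=27\quad\text{and}\quad\lambda<1.11.$$

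\begin{lemma}\label{frac}
Let $R$ have $r$ vertices, and put $\nu=\nu(R)$, $\beta=\beta(R)$, and $\sigma=r-4\nu$. If $\sigma\le\lambda\nu$, then $6|R|\le64\nu^3$. If $\sigma\ge\lambda\nu$, then
$$6|R|\le r^3-(r-\nu)^3-(\sigma^2-\lambda^2\nu^2)(\beta-\nu).$$
\end{lemma}

\begin{proof}
We may assume that $\nu>0$. Fix an optimal fractional tiling $\varphi$. By duality, there are vertex weights $w(v)\ge0$ with sum $\nu$ such that every tile has weight at least 1. By complementary slackness, the tiles with $\varphi_T>0$ have weight exactly 1, and the vertices of positive weight have load exactly 1. In a tile of weight 1 the doubled vertex is a lightest one, since otherwise the same edge would give a tile of weight less than 1. So the weights in a tile with $\varphi_T>0$ form a list
\begin{equation}\label{tile}
(a,b,c,c),\qquad a\ge b\ge c\ge0,\qquad a+b+2c=1.
\end{equation}
The multiset of all $r$ vertex weights is the sum of these lists with coefficients $\varphi_T$, together with a mass $\sigma$ of zeros.

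Call a triple of nonnegative numbers \emph{good} if its sum plus its minimum is at least 1, and \emph{bad} otherwise. The weights on every edge form a good triple. Given three lists $T_i=(a_i,b_i,c_i,c_i)$ of the form (\ref{tile}), and counting with multiplicity, let
\begin{itemize}
\item $e_3$ be the number of good triples in $T_1\times T_2\times T_3$;
\item $e_2$ be the number of \emph{large} pairs, that is, pairs of entries from two different lists with sum at least 1;
\item $e_1\le3$ be the number of entries equal to 1.
\end{itemize}
Put $\rho=\sigma/\nu$. We count the ordered triples of vertices with good weights, allowing repetitions, according to how many coordinates come from the extra zeros. This gives
\begin{equation}\label{expand}
6|R|\le\sum_{T_1,T_2,T_3}\varphi_{T_1}\varphi_{T_2}\varphi_{T_3}\,(e_3+\rho e_2+\rho^2e_1).
\end{equation}

\begin{claim}\label{local}
We have $e_2\le21$ and $e_3+\lambda e_2+\lambda^2e_1\le64$.
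\end{claim}

To prove the claim, note that $b_i+c_i\le\frac12$ and $c_i\le\frac14$. A large pair between $T_i$ and $T_j$ contains $a_i$ or $a_j$, unless both lists equal $(\frac12,\frac12,0,0)$, in which case there are four large pairs. So there are at most seven large pairs between two lists, and $e_2\le21$.

Call $T_i$ \emph{steep} if $a_i\ge\frac34$, and let $h$ be the number of steep lists; thus $e_1\le h$. If neither $T_i$ nor $T_j$ is steep, no large pair between them uses $c_i$ or $c_j$. If only $T_i$ is steep, each large pair between them uses $a_i$. In both cases there are at most four such pairs.

We must show that the number $64-e_3$ of bad triples is at least $\lambda e_2+\lambda^2e_1$. If $e_2=0$, then $e_1=0$ and this is trivial, so let $e_2>0$.

\medskip\noindent{\bf Case 1: $h\le1$.} Here $\lambda e_2+\lambda^2e_1\le12\lambda+\lambda^2<16$. As there is a large pair, we may assume that $a_1\ge\frac12$, whence $c_1\le\frac16$. Then $(c_1,x,y)$ is bad whenever $x+y<\frac23$, so it suffices to find eight such pairs $(x,y)$ in $T_2\times T_3$.

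Four of them are the pairs $(c_2,c_3)$. Since $(b_2+c_3)+(c_2+b_3)\le1$, we may assume that $c_2+b_3\le\frac12$, which gives two more. If $b_2+c_3<\frac23$, we have the last two. Otherwise $b_2\ge\frac5{12}$ and $c_3\ge\frac16$. Then $c_2\le\frac1{12}$ and $a_3\le\frac12$, and the two pairs $(c_2,a_3)$ will do.

\medskip\noindent{\bf Case 2: $h\ge2$.} Let $T_1$ and $T_2$ be steep, so that $b_1,b_2\le\frac14$ and $c_1,c_2\le\frac1{12}$. Of the 27 triples that avoid $a_1,a_2,a_3$, exactly 24 use $c_1$ or $c_2$. These are bad, because $\frac2{12}+\frac14+\frac12<1$. This suffices if $h=2$, as $15\lambda+2\lambda^2<24$, and also if $h=3$ and $e_1=0$, as $21\lambda<24$. Finally, if $h=3$ and $e_1>0$, then one list is $(1,0,0,0)$ and all 27 triples are bad, while $\lambda e_2+\lambda^2e_1\le21\lambda+3\lambda^2=27$. The claim is proved.

\medskip
If $\rho\le\lambda$, the lemma follows at once from (\ref{expand}) and Claim \ref{local}. If $\rho\ge\lambda$, the claim gives
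$$e_3+\rho e_2+\rho^2e_1\le64+21(\rho-\lambda)+(\rho^2-\lambda^2)e_1=37+21\rho+3\rho^2-(\rho^2-\lambda^2)(3-e_1).$$
Let $\alpha$ be the number of vertices of weight 1. These have load 1, so $\alpha$ is the sum of $\varphi_T$ over the tiles with list $(1,0,0,0)$. Since $r=(4+\rho)\nu$, inequality (\ref{expand}) now yields
$$6|R|\le r^3-(r-\nu)^3-3(\sigma^2-\lambda^2\nu^2)(\nu-\alpha).$$
Every edge has a vertex of weight at least $\frac14$, and there are at most $\alpha+4(\nu-\alpha)$ such vertices. Hence $\beta-\nu\le3(\nu-\alpha)$, which completes the proof.
\end{proof}

\subsection{Approximate structure}

Let $f(n,\ell)$ denote the right-hand side of (\ref{formula}).

\begin{lemma}\label{dense}
If $k=3$, $n=O(\ell)$, and $|H|\ge f(n,\ell)$, then (S) or (K) holds along a subsequence.
\end{lemma}

\begin{proof}
Apply the weak regularity lemma with $\varepsilon\to0$ so slowly that $r_0(\varepsilon)^6=o(n)$. Let $m$ be the size of the clusters $V_1,\dots,V_r$, and put $\gamma=\varepsilon^{1/4}$. Let $R$ be the 3-graph on $\{1,\dots,r\}$ whose edges correspond to the $\varepsilon$-regular triples of density at least $\gamma$. All but $o(n^3)$ edges of $H$ belong to these triples.

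\begin{claim}\label{walk}
Every connected component $R'$ of $R$ satisfies $\nu(R')m\le(1+o(1))\ell/2$.
\end{claim}

A \emph{walk} of length $L$ is a sequence $i_0,h_1,i_1,\dots,h_L,i_L$ with $\{i_{j-1},h_j,i_j\}\in R$ for all $j$. Take an optimal fractional tiling $\varphi$ of $R'$. For each tile $T=\{i,i',h,h\}$, form a walk by repeating the round trip $i,h,i',h,i$ exactly $\lfloor(1-2\gamma)\varphi_Tm\rfloor$ times. There are at most $r^3/2$ tiles, and their walks can be linked by walks of length at most $r$. We obtain a single walk of length $L\ge2(1-2\gamma)\nu(R')m-r^3$, in which every index occurs at most $(1-2\gamma)m+r^4+1\le(1-\gamma)m$ times. It remains to show that $L<\ell$.

To this end we construct a path with edges $\{v_{j-1},u_j,v_j\}$, where $u_j\in V_{h_j}$ and $v_j\in V_{i_j}$. At all times every cluster has at least $\gamma m$ unused vertices. We maintain the condition that, for $j<L$, the vertex $v_j$ forms an edge with at least $\gamma^3m^2/4$ pairs of unused vertices from $V_{h_{j+1}}\times V_{i_{j+1}}$. A suitable $v_0$ exists by averaging.

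Given $v_{j-1}$, the set $X$ of candidates for $v_j$ has size at least $\gamma^3m/4\ge\varepsilon m$. If $j=L$, take any candidate. Otherwise let $Y$ and $Z$ be the unused parts of $V_{h_{j+1}}$ and $V_{i_{j+1}}$. By regularity, $(X,Y,Z)$ has density at least $\gamma/2$. So some $v_j\in X$ forms an edge with at least $\gamma^3m^2/2$ pairs from $Y\times Z$. Choosing $u_j$ spoils at most $m\le\gamma^3m^2/4$ of these pairs, and the condition is preserved. Thus $H\supseteq P^3_L$, and Claim \ref{walk} follows.

\medskip
Let $R_1,R_2,\dots$ be the components of $R$, in order of decreasing number of vertices. We measure sizes in units of $\ell/2$, setting
$$z_j=\frac{2m}\ell|V(R_j)|,\qquad g_j=6\left(\frac{2m}\ell\right)^3|R_j|.$$
Passing to a subsequence, assume that $2n/\ell\to y\ge4$ and $z_1\to z\le y$. Note that $\sum z_j\to y$. Put
$$\psi(x)=x^3-(x-1)^3,\qquad\kappa(x)=64+(x-4)^3.$$
The difference $\psi(x)-\kappa(x)=-x^3+15x^2-51x+1$ increases on $[4,7]$, is negative at $5.12$, and is positive at $5.2$. Hence the assumption $|H|\ge f(n,\ell)$ implies that
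\begin{equation}\label{lower}
\sum g_j\ge\psi(y)-o(1),\qquad\text{and also}\qquad\sum g_j\ge\kappa(y)-o(1)\ \text{ if } y\le7.
\end{equation}
On the other hand, $g_j\le z_j^3$ trivially, while Lemma \ref{frac} and Claim \ref{walk} give
\begin{equation}\label{upper}
g_j\le\max\{64,\psi(z_j)\}+o(1).
\end{equation}
We next show that
\begin{equation}\label{dich}
\text{either}\quad z=y>5.12,\qquad\text{or}\quad z=4\ \text{ and }\ y<5.2.
\end{equation}

Suppose that $y>7$. We have $g_j/z_j\le16$ if $z_j\le4$, and $g_j/z_j\le\max\{16,\psi(z_j)/z_j\}+o(1)$ otherwise. The function $\psi(x)/x$ is strictly increasing for $x\ge4$, and $\psi(y)/y>16$. So (\ref{lower}) forces $z=y$.

Suppose that $y\le7$. If $z<4$, then $u=\max\{z,y/2\}<4$ and $\sum z_j^3\le u^3+(y-u)^3+o(1)$. As $u^3+(y-u)^3<\kappa(y)$, this contradicts (\ref{lower}). Thus $z\ge4$, and by (\ref{lower}) and (\ref{upper}),
$$\max\{\psi(y),\kappa(y)\}\le\max\{64,\psi(z)\}+(y-z)^3.$$
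The right-hand side is a strictly convex function of $z\in[4,y]$. Its values at the endpoints are $\kappa(y)$ and $\max\{64,\psi(y)\}$, and neither exceeds the left-hand side. Therefore either $z=4$ and $\kappa(y)\ge\psi(y)$, or $z=y>4$ and $\psi(y)\ge\kappa(y)$. This proves (\ref{dich}).

In the second alternative of (\ref{dich}), the clusters of $R_1$ comprise $(2+o(1))\ell$ vertices. At most $\binom{n-2\ell}3+o(\ell^3)$ edges of $H$ are not contained in this set, so it spans at least $\binom{2\ell}3-o(\ell^3)$ edges. Hence (K) holds.

In the first alternative, $n\ge2.5\ell$ and $g_1\ge\psi(y)-o(1)$. Put $\nu'=2m\nu(R_1)/\ell\le1+o(1)$ and $\beta'=2m\beta(R_1)/\ell\ge\nu'$. Since $z_1-4\nu'>1.12$ and $\lambda\nu'<1.11$, Lemma \ref{frac} gives
$$\psi(y)-o(1)\le y^3-(y-\nu')^3-(1.12^2-1.11^2)(\beta'-\nu').$$
It follows that $\beta'\le1+o(1)$. So some set $A_0$ of at most $(1+o(1))t$ vertices meets all but $o(n^3)$ edges of $H$. As $|H|\ge s_3(n,\ell)$, we conclude that $|A_0|=(1+o(1))t$ and that only $o(n^3)$ non-edges meet $A_0$. By Fact \ref{light}, only $o(n^2)$ light pairs meet $A_0$. Removing $o(n)=o(t)$ vertices from $A_0$, we obtain the set required in (S).
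\end{proof}

When $n/\ell$ is unbounded, $H$ is too sparse for the regularity lemma, and we study the graph $G$ directly.

\begin{lemma}\label{sparse}
If $k\ge3$, $n/\ell\to\infty$, and $|H|\ge s_k(n,\ell)$, then (S) holds.
\end{lemma}

\begin{proof}
We first show that, for all but $o(\ell n^{k-1})$ edges $e\in H$, the graph $G[e]$ is a star with $k-1$ leaves.

By Fact \ref{mixed}, $|G|\le\ell n/2$. Applied to neighbourhoods, the same fact shows that $G$ has at most $\ell|G|$ triangles. So only $O(\ell^2n^{k-2})$ edges contain a heavy triangle or two disjoint heavy pairs. For any other edge $e$, the graph $G[e]$ is empty or is a star plus isolated vertices. Call its isolated vertices the \emph{tips} of $e$. Let $H_1$ and $H_2$ consist of such edges with exactly one tip and with at least two tips, respectively. Put $\Delta=k^2\ell^2n^{k-3}$. By Fact \ref{light}, at most $\Delta$ edges with a given tip $z$ meet a given set of at most $k\ell$ vertices other than $z$.

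In $H_2$, repeatedly delete all edges with a given tip whenever there are at most $\Delta$ of them. Suppose that some edges survive. Then we can build $P^k_\ell$ greedily: at the current end $z$, which is a tip of a surviving edge, attach a surviving edge with tip $z$ that avoids the rest of the path, and continue from another of its tips. Hence no edge survives, and $|H_2|\le n\Delta$.

The \emph{base} of an edge of $H_1$ is obtained by removing its tip. There are at most $\sum_vd(v)^{k-2}\le\ell n^{k-2}$ bases. In $H_1$, repeatedly delete all edges with a given base whenever there are at most $k\ell$ of them, and all edges with a given tip whenever there are at most $\Delta+2kn^{k-2}$ of them. Suppose that some edges survive. Consider a path of length less than $\ell$ that ends at the tip $z$ of a surviving edge; initially, take $z$ alone. More than $2kn^{k-2}$ surviving edges with tip $z$ avoid the rest of the path. By Fact \ref{crude}, two of their bases, $b$ and $b'$, share exactly one vertex. Choose a surviving edge $b'\cup\{z'\}$ with base $b'$ whose tip $z'$ lies neither in $b$ nor on the path. The edges $b\cup\{z\}$ and $b'\cup\{z'\}$ extend the path to one ending at $z'$. Iterating, we again find $P^k_\ell$. Hence
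$$|H_1|\le k\ell^2n^{k-2}+n\Delta+2kn^{k-1}.$$

As $\ell\to\infty$ and $\ell=o(n)$, all these bounds are $o(\ell n^{k-1})$. Consequently,
$$\sum_v\binom{d(v)}{k-1}\ge|H|-o(\ell n^{k-1})\ge(1-o(1))\frac{tn^{k-1}}{(k-1)!},$$
and so $\sum_vd(v)^2\ge(1-o(1))tn^2$. Let $L=\{v:d(v)\ge\sqrt{\ell n}\}$. Then $|L|\le\sqrt{\ell n}=o(n)$, and the vertices outside $L$ contribute at most $\ell n\sqrt{\ell n}=o(tn^2)$ to the sum of squares. By Fact \ref{mixed},
$$\sum_{v\in L}d(v)\le|G|+|G[L]|\le(1+o(1))tn.$$
Therefore $\sum_{v\in L}d(v)(n-d(v))\le\delta tn^2$ for some positive $\delta=o(1)$. The vertices of $L$ with $d(v)<(1-\sqrt\delta)n$ thus contribute at most $\sqrt\delta\,tn^2$ to the sum of squares. The other vertices of $L$ contribute at least $(1-o(1))tn^2$, so there are at least $(1-o(1))t$ of them.
\end{proof}

\subsection{Exact bounds}

\begin{lemma}\label{star}
If (S) holds, then $|H|\le s_k(n,\ell)$, with equality only if $H\cong S^k_{n,\ell}$.
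\end{lemma}

\begin{proof}
Discarding vertices from $A$ if necessary, assume that $|A|=t-a$, where $0\le a=o(\ell)$. Let $B=V\setminus A$. Let $X$ be the set of vertices of $B$ with at least $t/2$ neighbours in $A$ in the graph $G$, and let $W=B\setminus X$. Every vertex of $W$ forms at least $t/3$ light pairs with vertices of $A$. By (S), this implies $|W|=o(n)$. By Fact \ref{light}, it also implies that
\begin{equation}\label{loss}
\text{at least } c\ell|W|n^{k-2}\text{ non-edges meet } A,
\end{equation}
where $c=c(k)>0$. A \emph{system} is a family of vertex-disjoint paths in $H[B]$, each joining two vertices of $X$. Its \emph{length} is its total number of edges.

\begin{claim}\label{system}
There is no system of length $q$ with $2a+\chi<q\le2a+2$.
\end{claim}

Suppose that paths $Q_1,\dots,Q_p$ form such a system. Since $2p<t/2$, we can order $A$ as $v_1,\dots,v_{t-a}$ so that $v_{2i-1}$ and $v_{2i}$ are adjacent in $G$ to the two vertices joined by $Q_i$, respectively. Insert $Q_i$ between $v_{2i-1}$ and $v_{2i}$. Between any other two consecutive vertices insert a new common neighbour in $G$, and add a new neighbour before $v_1$ and after $v_{t-a}$. These vertices can be chosen in $B$, by (S) and because $n\ge5t$. We obtain a mixed path with $2(t-a)+q\ge\ell$ members, contrary to Fact \ref{mixed}. This proves the claim.

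\medskip
Let $E_0$ be the set of edges of $H[B]$ with at most one vertex in $X$. Let $J$ be the family of $(k-1)$-subsets of $W$ that form an edge with more than $\ell$ vertices of $X$. A path of length $2a+2$ in $J$ could be enlarged by distinct vertices of $X$ to a system forbidden by Claim \ref{system}. Applying Fact \ref{crude} to $H[W]$ and to $J$, we get
\begin{equation}\label{E0}
|E_0|\le k\ell|W|^{k-1}+\ell|W|^{k-1}+k(2a+2)|W|^{k-2}n\le o(1)\cdot\ell|W|n^{k-2}.
\end{equation}

Put $\eta=2^{-k}/(3\cdot k!)$, and let $M$ be the set of vertices of degree at least $\eta n^{k-1}$ in $H[B]$. For $v\in M$, we can find two edges that meet in $v$ only and whose other vertices lie in $X$ and avoid any prescribed set of $o(\ell)$ vertices. By Claim \ref{system}, $|M|\le a$. Put $b=a-|M|$. We can add such two-edge paths, one for each $v\in M$, to any system of length $o(\ell)$ that avoids $M$. Therefore
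\begin{equation}\label{nosys}
\text{no system avoiding } M\text{ has length } q\text{ with } 2b+\chi<q\le2b+2.
\end{equation}

Let $E_1$ be the set of edges of $H[B\setminus M]$ with at least two vertices in $X$. Every edge of $H$ meets $A\cup M$ or lies in $E_0\cup E_1$, and $|A\cup M|=t-b$. By (\ref{loss}) and (\ref{E0}),
\begin{equation}\label{total}
|H|\le\binom nk-\binom{n-t+b}k+|E_1|-\frac c2\,\ell|W|n^{k-2}.
\end{equation}

Suppose that $b\ge1$. By (\ref{nosys}), a maximal matching in $E_1$ has at most $2b+1\le3b$ edges, and its vertices meet all edges of $E_1$. As $n-t\ge4n/5$, we have
$$|E_1|\le3kb\eta n^{k-1}<b\binom{n-t}{k-1}\le\binom{n-t+b}k-\binom{n-t}k.$$
So $|H|<s_k(n,\ell)$ by (\ref{total}).

Suppose that $b=0$. If $\ell$ is odd, then $E_1=\emptyset$ by (\ref{nosys}). If $\ell$ is even, then (\ref{nosys}) shows that every two edges of $E_1$ share at least two vertices, and the Erd\H os--Ko--Rado theorem gives $|E_1|\le\binom{n-t-2}{k-2}$. In both cases $|H|\le s_k(n,\ell)$. Equality requires that $W=\emptyset$ (so $E_0=\emptyset$), that all $k$-sets meeting $A\cup M$ are edges, and, for even $\ell$, that $E_1$ consists of all $k$-subsets of $B\setminus M$ containing a fixed pair. Thus $H\cong S^k_{n,\ell}$.
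\end{proof}

\begin{lemma}\label{clique}
If (K) holds, then $|H|\le\binom{2\ell}3+\binom{n-2\ell}3$, with equality only if $H\cong K^3_{2\ell}\cup K^3_{n-2\ell}$.
\end{lemma}

\begin{proof}
Remove $o(\ell)$ vertices from the set given by (K) to obtain a set $U$ with $|U|=2\ell-a$, where $0\le a=o(\ell)$, in which every vertex lies in only $o(\ell^2)$ non-edges of $H[U]$. For $Y\subseteq V$, a \emph{$Y$-system} is a family of vertex-disjoint paths with $o(\ell)$ edges in total, in which one path has an end in $Y$ and each of the others joins two vertices of $Y$.

\begin{claim}\label{Usys}
A $U$-system covers at most $a$ vertices outside $U$.
\end{claim}

Any two vertices of $U$ are joined by a path of length 2 in $H[U]$ whose other vertices avoid any prescribed set of $o(\ell)$ vertices. So a $U$-system can be linked into a single path $Q$ with $o(\ell)$ edges and with an end $u\in U$. Suppose that the claim fails. Then $|U\cup V(Q)|\ge2\ell+1$, and we can choose $U'\subseteq U\setminus V(Q)$ of size $2\ell+1-|V(Q)|$, which is an even number.

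There is a set $Z\subseteq U'$ of size $o(\ell)$ such that, for each $x\in U'\setminus Z$, the pair $\{u,x\}$ lies in only $o(\ell)$ non-edges of $H[U]$. Let $H'$ consist of the edges of $H[U']$ that meet $Z$, and of those in which each of the three pairs forms an edge with $u$. The minimum degree of $H'$ is $(1-o(1))\binom{|U'|}2$, so $H'$ has a spanning linear cycle by the theorem of Bu\ss, H\`an, and Schacht. Some edge $\{x,y,z\}$ of this cycle avoids $Z$; let $y$ be its vertex of degree one. Replacing this edge by $\{u,y,z\}$ turns the cycle into a path that starts at $u$ and covers $U'$. Together with $Q$ it forms a path on $2\ell+1$ vertices. This contradiction proves the claim.

\medskip
Let $M$ be the set of vertices outside $U$ that form an edge with at least $0.01\ell^2$ pairs from $U$. For each $v\in M$, such a pair can be chosen to avoid any $o(\ell)$ prescribed vertices. Hence $|M|\le a$ by Claim \ref{Usys}. Put
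$$b=a-|M|,\qquad X=U\cup M,\qquad W=V\setminus X,$$
so that $|X|=2\ell-b$ and $|W|=n-2\ell+b\le(0.6+o(1))\ell$. An $X$-system can be extended to a $U$-system covering $M$: add an edge with two new vertices from $U$ at each of its designated ends that lies in $M$, and at each uncovered vertex of $M$. Therefore
\begin{equation}\label{Xsys}
\text{every } X\text{-system covers at most } b\text{ vertices of } W.
\end{equation}
Call an edge \emph{crossing} if it meets both $X$ and $W$. If $b=0$, then there are no crossing edges by (\ref{Xsys}), and the lemma follows. From now on let $b\ge1$.

Let $D$ be the set of vertices that form an edge with at least $0.01\ell^2$ pairs from $X\times W$. Each $v\in D$ is the middle vertex of a path $\{x,w,v\},\{v,w',x'\}$ with $x,x'\in X$ and $w,w'\in W$, where $x,x',w,w'$ avoid any $o(\ell)$ prescribed vertices. By (\ref{Xsys}), $|D|\le b/2$.

Up to an error of $o(\ell^2)$, there are at most $1.2\ell^2$ pairs in $X\times W$ and at most $0.18\ell^2$ pairs inside $W$, and each vertex of $W$ forms an edge with at most $0.01\ell^2$ pairs from $X$. So, up to the same error, the number of crossing edges containing a vertex $v$ is at most
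\begin{equation}\label{degs}
1.38\ell^2\ \text{ if } v\in D,\qquad 0.19\ell^2\ \text{ if } v\in X\setminus D,\qquad 0.02\ell^2\ \text{ if } v\in W\setminus D.
\end{equation}

A \emph{bridge} is either an edge with exactly one vertex in $W$, or a path $\{x,w,v\},\{v,w',x'\}$ with $x,x'\in X$ and $v,w,w'\in W$. Take a maximal family of vertex-disjoint bridges, and let $Y$ be the set of their vertices. By (\ref{Xsys}), there are at most $b$ of these bridges, $|Y\cap W|\le b$, and $|Y\cap X|\le2b$.

By maximality, each crossing edge avoiding $Y$ has two vertices in $W$. Moreover, for $v\in W$, the pairs completing $v$ to such an edge form a bipartite graph with no two disjoint edges, that is, a star with at most $2\ell$ edges. Hence at most $\ell|W|\le(0.6+o(1))b\ell^2$ crossing edges avoid $Y$. Together with (\ref{degs}), this bounds the number of all crossing edges by
$$\left(0.6+\tfrac12\cdot1.38+2\cdot0.19+0.02+o(1)\right)b\ell^2=(1.69+o(1))b\ell^2.$$
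Finally,
$$\binom{|X|}3\le\binom{2\ell}3-(2-o(1))b\ell^2\qquad\text{and}\qquad\binom{|W|}3\le\binom{n-2\ell}3+(0.18+o(1))b\ell^2.$$
Since $1.69+0.18<2$, we obtain $|H|<\binom{2\ell}3+\binom{n-2\ell}3$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}

\subsection{Proof of Theorem \ref{main}}

For $n\le2\ell$ the complete 3-graph is $P^3_\ell$-free. For $n>2\ell$, the lower bound is given by $S^3_{n,\ell}$ and, when $n\le3\ell$, by $K^3_{2\ell}\cup K^3_{n-2\ell}$.

Suppose that the theorem fails for infinitely many $\ell$. Then there is a sequence of $P^3_\ell$-free 3-graphs $H$ with $\ell\to\infty$, $n>2\ell$, and $|H|\ge f(n,\ell)$, none of which is isomorphic to one of these constructions. Passing to a subsequence, we may assume that $n=O(\ell)$ or $n/\ell\to\infty$. By Lemmas \ref{dense} and \ref{sparse}, we may further assume that (S) or (K) holds.

If (S) holds, then $H\cong S^3_{n,\ell}$ by Lemma \ref{star}, because $f(n,\ell)\ge s_3(n,\ell)$. If (K) holds, then $n\le3\ell$, so $f(n,\ell)\ge\binom{2\ell}3+\binom{n-2\ell}3$, and $H\cong K^3_{2\ell}\cup K^3_{n-2\ell}$ by Lemma \ref{clique}. In either case we have a contradiction. \qed

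\subsection{Proof of Theorem \ref{second}}

Suppose that no constant $C_k$ works. Then there is a sequence of $P^k_\ell$-free $k$-graphs $H\not\cong S^k_{n,\ell}$ with $\ell\ge3$, $n/\ell\to\infty$, and $|H|\ge s_k(n,\ell)$. By Theorem \ref{known}, each value of $\ell$ occurs only finitely often, so $\ell\to\infty$. Lemma \ref{sparse} now gives (S), and Lemma \ref{star} gives $H\cong S^k_{n,\ell}$, a contradiction. \qed

\section{Open problems and remarks}

We have not been able to remove the assumption $\ell\ge\ell_0$ from Theorem \ref{main}. Since the proof uses the regularity lemma, any value of $\ell_0$ extracted from it would be very large. We expect that the finitely many remaining cases contain no exceptions.

\begin{conj}
Formula (\ref{formula}) holds for all $\ell\ge3$ and all $n$.
\end{conj}

\begin{remark}
For large $k$, disjoint cliques and $S^k_{n,\ell}$ do not suffice to describe $ex_k(n;P^k_\ell)$ for all $n$. Let $n=k\ell$ and $j=\lceil k/2\rceil$, and take all $k$-sets with at least $j$ vertices in a fixed set $A$ of size $(j-1)\ell$. A path of length $\ell$ would use at least $j\ell-(\ell-1)>|A|$ vertices of $A$, so this $k$-graph is $P^k_\ell$-free. Let first $\ell$ and then $k$ tend to infinity. By the central limit theorem, its edge density tends to $1/2$. The densities of $S^k_{n,\ell}$ and of $K^k_{(k-1)\ell}\cup K^k_\ell$ tend to $1-e^{-1/2}$ and $e^{-1}$, both less than $0.4$. It would be interesting to know for which $k$ the direct analogue of Theorem \ref{main} is true.
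\end{remark}

\end{document}
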